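\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\liea}[1]{\mathfrak{#1}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sym}{\operatorname{Sym}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{re}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{recipe}[thm]{Recipe}

\begin{document}

\title[Minimal normal forms for Richardson elements]
{Minimal normal forms for Richardson elements and admissible characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
A parabolic subgroup of a reductive group $G$ has a dense orbit on the
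nilradical of its Lie algebra. We show that in every type and every
characteristic this orbit contains a sum $X$ of $\rk G-\rk G_X$ root vectors
with linearly independent roots. No shorter sum is possible. Baur and Goodwin
obtained this case by case in good characteristic and left the bad primes
open. Our proof is uniform, and in characteristic zero it gives an explicit
recipe. The result extends to all nilpotent ideals of a Borel subalgebra that
are stable under the Borel subgroup, to unipotent radicals, and, in good
characteristic, to all orbital varieties. For real semisimple Lie algebras we
obtain a shortest normal form for every orbit of Richardson elements, and so
for every admissible character in the sense of Lynch.

\section*{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $k$,
with Lie algebra $\liea g$. A parabolic subgroup $P$ determines a grading
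$\liea g=\sum_j\liea g_j$ for which $\liea p=\sum_{j\ge0}\liea g_j$ is its Lie
algebra and $\liea n=\sum_{j>0}\liea g_j$ is the nilradical. Richardson
\cite{ri} showed that $P$ has a dense orbit on $\liea n$. Its points are the
Richardson elements, and $\liea p$ is called nice if one of them lies in
$\liea g_1$ (see \cite{bw}). We want to write down a Richardson element with
the smallest possible number of root vectors. A sum $X$ of $s$ root vectors is
fixed by a subtorus of codimension at most $s$ in a maximal torus. Hence
\begin{equation}\label{eq:bound}
s\ \ge\ \rk G-\rk G_X,
\end{equation}
where $G_X$ is the centralizer and $\rk$ is the dimension of a maximal torus.
The question is whether this bound is attained.

In \cite{b1}, Baur constructed Richardson elements in $\liea g_1$ for the nice
parabolic subalgebras of the classical Lie algebras over $\CC$. They are
short, but they can be twice as long as \eqref{eq:bound} allows
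(Example~\ref{ex:sp}). Constructions for arbitrary parabolic subgroups of the
classical groups are given in \cite{bhrr}, \cite{b2} and \cite{bg}. From these
and from unpublished tables of Lawther for the exceptional groups, Baur and
Goodwin deduced that \eqref{eq:bound} is attained if the characteristic is zero
or good \cite[Theorem~1.1]{bg}. They left open whether the restriction on the
characteristic is needed. We show that it is not.

The motivation in \cite{b1} comes from real groups. An element
$X\in\liea g_1$ and the Killing form define a character of the opposite
nilradical $\overline{\liea n}$. In his work on Whittaker vectors \cite{l},
Lynch calls this character admissible if $\ad X$ is injective on
$\overline{\liea n}$, which is the same as $[\liea p,X]=\liea n$. Over $\RR$
the Richardson elements fall into several orbits in general, and the Lie
algebra need not be split, so the complex normal forms do not describe these
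characters. We give a shortest normal form for each real orbit.

The idea is to go through the roots from the bottom to the top and to omit a
root whenever we can. If a root that depends on the earlier chosen ones could
not be omitted, its coefficient would give a non-constant function on a closed
subvariety of a flag variety. Completeness of the flag variety rules this out.
No classification of orbits enters this argument, and it applies to any
prehomogeneous vector space.

Section one states the results and section two collects the facts we use.
Section three contains the construction and the proof of the main theorem.
Section four treats real Lie algebras. In section five we describe the roots
that occur in the normal form, and in section six we turn to nilpotent orbits
that need not be Richardson orbits.

\section{Results}\label{section:results}

The characteristic of $k$ is arbitrary unless we say otherwise. All subgroups,
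in particular all stabilizers, are taken with their reduced structure. We fix
a Borel subgroup $B=TU$ of $G$, with maximal torus $T$ and unipotent radical
$U$, and write $\liea u$ for the Lie algebra of $U$. For each root
$\alpha\in\Phi$ we choose a root vector $X_\alpha\in\liea g_\alpha$ and a
parametrization $u_\alpha$ of the root subgroup. The \emph{support} of
$\sum z_\alpha X_\alpha$ is the set of roots $\alpha$ with $z_\alpha\ne0$. Let
$P=MN$ be a parabolic subgroup containing $B$, with Levi factor $M\supset T$
and unipotent radical $N$.

A list $\beta_1,\dots,\beta_d$ of positive roots is \emph{increasing} if $i<j$
whenever $\beta_j-\beta_i$ is a nonempty sum of positive roots. Ordering by
height gives such a list. Choose an increasing list of the roots of $\liea n$,
identify $\liea n$ with $k^d$ through the basis $X_{\beta_i}$, and let
$\Omega\subset k^d$ be the set of Richardson elements.

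\begin{recipe}\label{recipe:main}
For $i=1,\dots,d$ in turn, put
\[
x_i=\begin{cases}
0&\text{if some point of $\Omega$ begins with }(x_1,\dots,x_{i-1},0),\\
1&\text{otherwise.}
\end{cases}
\]
Let $X_R=\sum_i x_iX_{\beta_i}$ and let $S$ be its support.
\end{recipe}

\begin{thm}\label{thm:main}
For every parabolic subgroup $P$, in every characteristic, the following hold.
\begin{enumerate}
\item $X_R$ is a Richardson element.
\item The roots in $S$ are linearly independent.
\item $|S|=\rk G-\rk G_{X_R}$, and no element of $G\cdot X_R$ is a sum of
fewer root vectors.
\item If $\liea p$ is nice, then $X_R\in\liea g_1$.
\end{enumerate}
\end{thm}

The recipe makes sense for any subset $\Omega$ of $k^d$, and the theorem
extends as follows.

\begin{thm}\label{thm:ideals}
Let the characteristic be arbitrary.
\begin{enumerate}
\item Let $\liea v\subset\liea u$ be a $B$-stable subspace and let
$\mathcal O$ be the nilpotent orbit that meets it in a dense subset. Then
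$\mathcal O\cap\liea v$ contains an element $X=\sum_{\beta\in S}X_\beta$ with
$S$ linearly independent and $|S|=\rk G-\rk G_X$.
\item Let $V\subset U$ be a closed connected normal subgroup of $B$, for
instance $V=N$, and let $\mathcal O$ be the unipotent class that meets it in a
dense subset. Then $\mathcal O\cap V$ contains an element
$v=\prod_{\beta\in S}u_\beta(1)$ with $S$ linearly independent and
$|S|=\rk G-\rk G_v$.
\end{enumerate}
\end{thm}

In characteristic zero one can find $X_R$ without knowing $\Omega$. Let
$\Lambda=X^*(T)\otimes\QQ$. For $\beta\in\Lambda$ let $\partial_\beta$ be the
derivative in the direction $\beta$, acting on polynomial functions on
$\Lambda$. Let $D_M$ be the product of the linear functions
$\langle\,\cdot\,,\alpha^\vee\rangle$ over the positive roots $\alpha$ of $M$.

\begin{recipe}\label{recipe:explicit}
Start with $X=0$ and $D=D_M$. For $i=1,\dots,d$ in turn, do the following.
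\begin{itemize}
\item[(I)] If $X_{\beta_i}\in[\liea u,X]+\sum_{j>i}\liea g_{\beta_j}$, change
nothing.
\item[(II)] If not, and if $\partial_{\beta_i}D\neq0$, replace $D$ by
$\partial_{\beta_i}D$.
\item[(III)] In the remaining case, replace $X$ by $X+X_{\beta_i}$.
\end{itemize}
\end{recipe}

\begin{thm}\label{thm:explicit}
If $k$ has characteristic zero, Recipe~\ref{recipe:explicit} ends with
$X=X_R$.
\end{thm}

In the next statement $\liea g$ is a real semisimple Lie algebra and $G$ is its
connected adjoint group. Roots are the restricted roots of a maximal split
abelian subspace $\liea a$, the parabolic subgroup $P=MN$ is standard, and
$\rk_\RR$ is the dimension of a maximal $\RR$-split torus. We call
$X\in\liea n$ a Richardson element if $[\liea p,X]=\liea n$.

\begin{thm}\label{thm:real}
Every Richardson element $X$ of a real parabolic subalgebra is $P$-conjugate
to an element
\[
X'=\sum_{\beta\in S}Y_\beta,\qquad 0\neq Y_\beta\in\liea g_\beta,
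\]
with $S$ linearly independent and $|S|=\rk_\RR G-\rk_\RR G_X$. No element of
$G\cdot X$ involves fewer restricted root spaces. If $X\in\liea g_1$, then
$X'\in M\cdot X\subset\liea g_1$.
\end{thm}

Thus every admissible character of $\overline{\liea n}$ is $M$-conjugate to
one that is nonzero on exactly $\rk_\RR G-\rk_\RR G_X$ restricted root spaces.
The corresponding statement for rational orbits is false
(Example~\ref{ex:Q}).

The last result concerns arbitrary nilpotent orbits $\mathcal O$. The
irreducible components of $\mathcal O\cap\liea u$ are called orbital
varieties. The set of Richardson elements of $\liea p$ is one of them.

\begin{thm}\label{thm:orbital}
\begin{enumerate}
\item Let the characteristic of $k$ be zero or good for $G$. Then every
orbital variety contains an element $X=\sum_{\beta\in S}X_\beta$ with $S$
linearly independent and $|S|=\rk G-\rk G_X$.
\item Every nilpotent orbit of a real semisimple Lie algebra contains an
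element $X$ whose support consists of $\rk_\RR G-\rk_\RR G_X$ linearly
independent restricted roots.
\end{enumerate}
\end{thm}

We do not know whether part (1) holds for all orbital varieties in bad
characteristic.

\begin{re}\label{re:credit}
Treating one coordinate at a time along a $B$-stable flag is an old device for
solvable groups. See B\"urgstein and Hesselink \cite{bh}, and the minimal
representatives and the inert and ramification points of Goodwin \cite{go}.
Recently Lapid \cite{la} gave a greedy procedure for a solvable group with an
open orbit on a vector space. It produces a generic vector with independent
weights, whose support has the minimal size given by the difference of the
ranks. Theorem~\ref{thm:general} below extends this conclusion to all
connected groups. The new point is that $\Omega$ may consist of infinitely
many $B$-orbits, so continuous parameters have to be excluded. Subvarieties of
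flag varieties like the ones we use for this were studied by De Concini,
Lusztig and Procesi \cite{dlp}.

Short representatives of nilpotent orbits and unipotent classes are known in
all characteristics from the classification, see \cite{ls} and \cite{kst}.
Those lists do not place the representative in a prescribed nilradical or
orbital variety.
\end{re}

\section{Background on Richardson elements and triangular actions}

We use the following known results. For the finiteness statement in the first
one see \cite{lu}, \cite{hs} and \cite[\S2]{ja}. The rest of it is
Richardson's theorem \cite{ri}.

\begin{thm}\label{thm:rich}
In every characteristic $G$ has finitely many nilpotent orbits and finitely
many unipotent classes. The nilpotent orbit that meets $\liea n$ in a dense
subset meets it in a single $P$-orbit.
\end{thm}

Orbits are locally closed. So an irreducible closed set of nilpotent or
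unipotent elements meets exactly one orbit in a dense subset, and this subset
is open.

The next theorem is due to Pommerening and Premet, see \cite[\S5]{ja}. For a
cocharacter $\lambda$ of $G$ we write $\liea g(j)$ for its weight spaces and
$P_\lambda$ for the associated parabolic subgroup, whose Lie algebra is
$\sum_{j\ge0}\liea g(j)$.

\begin{thm}\label{thm:cochar}
Let the characteristic be zero or good and let $e\in\liea g$ be nilpotent.
There is a cocharacter $\lambda$ such that $e\in\liea g(2)$,
$G_e\subset P_\lambda$, and $P_\lambda\cdot e$ is open in
$\sum_{j\ge2}\liea g(j)$.
\end{thm}

For a character $\chi$ of $B$ let $\mathcal L(\chi)$ be the line bundle on
$P/B$ whose local sections are the functions with
$f(pb)=\chi(b)^{-1}f(p)$. Let $I\subset\Sym(\Lambda)$ be the ideal generated by
the homogeneous invariants of positive degree of the Weyl group of $M$.

\begin{thm}[\cite{de}, \cite{st}]\label{thm:chow}
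The map $\chi\mapsto c_1(\mathcal L(\chi))$ identifies $\Sym(\Lambda)/I$ with
the rational Chow ring of $P/B$. If $\Sym(\Lambda)$ acts on polynomial
functions on $\Lambda$ through $\beta\mapsto\partial_\beta$, then $I$ is the
annihilator of $D_M$.
\end{thm}

The following observation is taken from the introduction of \cite{bg}. It
holds over $k$ and over $\RR$.

\begin{lemma}\label{lemma:nice}
Let $X\in\liea g_1$, and let $X'$ be an element of $P\cdot X$ whose support has
the smallest size. Then $X'\in M\cdot X$.
\end{lemma}

\begin{proof}
Write $X'=mn\cdot X$ with $m\in M$ and $n\in N$. The component of $X'$ in
$\liea g_1$ is $m\cdot X$. It lies in $P\cdot X$ and its support is contained
in that of $X'$. So it is equal to $X'$.
\end{proof}

\begin{defn}\label{defn:triangular}
Let $B=TU$ be a connected solvable group. An action of $B$ on the variety
$k^d$ is \emph{triangular} with \emph{weights} $\chi_1,\dots,\chi_d\in X^*(B)$
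if
\[
(b\cdot z)_i=\chi_i(b)\,z_i+c_i(b;z_1,\dots,z_{i-1})\qquad(1\le i\le d),
\]
where the $c_i$ are regular functions that vanish for $b\in T$. The support of
$z$ is the set of $i$ with $z_i\ne0$.
\end{defn}

By the Lie--Kolchin theorem, every linear representation of $B$ is triangular
in a suitable basis of weight vectors.

\begin{lemma}\label{lemma:triangular}
Let $\liea v$ and $V$ be as in Theorem~\ref{thm:ideals}, and let
$\beta_1,\dots,\beta_d$ be an increasing list of the roots of $\liea v$,
respectively of $V$. In the coordinates $z\mapsto\sum_i z_iX_{\beta_i}$,
respectively $z\mapsto u_{\beta_1}(z_1)\cdots u_{\beta_d}(z_d)$, the action of
$B$ is triangular with weights $\beta_i$.
\end{lemma}

\begin{proof}
In both cases $T$ acts diagonally with weights $\beta_i$. The root subgroup of
$\alpha>0$ changes $X_\beta$ by an element of
$\sum_{m>0}\liea g_{\beta+m\alpha}$, which settles the case of $\liea v$.

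The group $V$ is the direct product, as a variety, of its root subgroups. Let
$V_{>i}$ be the product of those with index greater than $i$. By the
commutator formula $V_{>i}$ is normal in $B$, and $u_{\beta_i}(t)$ is central
in $U/V_{>i}$. So if $v'$ is the product of the first $i-1$ factors of $v$,
then
\[
bvb^{-1}\equiv(bv'b^{-1})\,u_{\beta_i}(\beta_i(b)z_i)\pmod{V_{>i}}.
\]
This is the required form.
\end{proof}

\section{Construction, proofs}\label{section:proofs}

All the statements over $k$ come from the following theorem.

\begin{thm}\label{thm:general}
Let $H$ be a connected linear algebraic group over $k$ acting on a variety
$Y$, and let $B=TU$ be a Borel subgroup of $H$. Let $W\cong k^d$ be a closed
$B$-stable subvariety of $Y$ on which $B$ acts triangularly, with weights
$\chi_i$. Let $\mathcal O$ be an $H$-orbit such that $\Omega=\mathcal O\cap W$
is nonempty and open in $W$. Define $x\in\{0,1\}^d$ by
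Recipe~\ref{recipe:main}, and let $S$ be its support. Then $x\in\Omega$, the
weights $\chi_i$ with $i\in S$ are linearly independent, and
\[
|S|=\rk H-\rk H_x .
\]
No point of $\Omega$ has a support of smaller size.
\end{thm}

\begin{proof}
Let $\pi_i:W\to k^i$ be the projection to the first $i$ coordinates. The group
$B$ acts on $k^i$ so that $\pi_i$ is equivariant, and
$\Omega_i=\pi_i(\Omega)$ is open and $B$-stable. Put $y_i=\pi_i(x)$ and let
$B_i$, $T_i$, $U_i$ be the stabilizers of $y_i$ in $B$, $T$, $U$. Thus $T_i$ is
the intersection of the kernels of the $\chi_j$ with $j\in S$, $j\le i$. We
prove by induction on $i$:
\begin{itemize}
\item[(a)] $y_i\in\Omega_i$, and the orbit $B\cdot y_i$ is closed in
$\Omega_i$;
\item[(b)] $B_i=T_iU_i$;
\item[(c)] the $\chi_j$ with $j\in S$, $j\le i$ are linearly independent.
\end{itemize}
This is clear for $i=0$. Assume it for $i-1$ and write $y=y_{i-1}$.

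\smallskip
\emph{Step 1: the fibre.} Let $F=\{y\}\times k\subset k^i$, which we identify
with $k$, and let $E=(B\cdot y)\times k$. The set $F^\circ=F\cap\Omega_i$ is
nonempty, open in $F$ and stable under $B_{i-1}$. By (a), $E\cap\Omega_i$ is
closed in $\Omega_i$. Consider
\[
\mu:B\times F\to E,\qquad (b,t)\mapsto b\cdot(y,t).
\]
It is the composite of the automorphism
$(b,t)\mapsto(b,\chi_i(b)t+c_i(b;y))$ of $B\times k$ with the map
$(b,s)\mapsto(b\cdot y,s)$. Orbit maps are flat, so $\mu$ and
$\mu\times\mathrm{id}_{\PP^1}$ are open and surjective. Hence a subset of $E$,
or of $E\times\PP^1$, is closed as soon as its preimage is closed.

\smallskip
\emph{Step 2: $B_{i-1}$ does not act on $F$ through a finite group.} Suppose
that it acts through the finite group $\Sigma$. Write
$\PP^1=F\cup\{\infty\}$ and put
\[
\Delta=\{(w,t)\in E\times\PP^1\mid t\in F,\ w\in B\cdot(y,t)\}.
\]
The preimage of $\Delta$ under $\mu\times\mathrm{id}$ is
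$B\times\{(s,t)\mid t\in\Sigma\cdot s\}$. The second factor is a finite union
of graphs of morphisms $F\to\PP^1$. So $\Delta$ is closed in $E\times\PP^1$.
Fix $z\in\Omega$ and put
\[
\widetilde\Delta=\{(h,t)\in H\times\PP^1\mid h^{-1}\cdot z\in W,\
(\pi_i(h^{-1}\cdot z),t)\in\Delta\}.
\]
The condition $h^{-1}\cdot z\in W$ is closed, and it implies
$h^{-1}\cdot z\in\Omega$. As $E\cap\Omega_i$ is closed in $\Omega_i$ and
$\Delta$ is closed in $E\times\PP^1$, the set $\widetilde\Delta$ is closed. It
is stable under right multiplication of $h$ by $B$, so it has closed image in
$H/B\times\PP^1$. Since $H/B$ is complete, the projection of
$\widetilde\Delta$ to $\PP^1$ is closed. But $h^{-1}\cdot z$ runs through all
of $\Omega$, so this projection is $F^\circ$. It is infinite and does not
contain $\infty$, which is a contradiction.

\smallskip
\emph{Step 3: three cases.} The group $U_{i-1}$ acts on $F$ by the translations
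$t\mapsto t+\gamma(u)$, where $\gamma(u)=c_i(u;y)$. The group $T_{i-1}$ acts by
multiplication with $\chi_i$. The image $\Gamma$ of $\gamma$ is a closed
subgroup of $k$, and it is stable under the closed subgroup $\chi_i(T_{i-1})$
of $k^*$. By (b) and Step 2, one of these two groups is infinite. So either
$\Gamma=k$, or else $\chi_i(T_{i-1})=k^*$ and $\Gamma=0$. This leaves the
following possibilities.

\begin{itemize}
\item[(I)] $\Gamma=k$. Then $F^\circ=F$, so $x_i=0$ and $B\cdot y_i=E$. The
stabilizer of $y_i$ is $T_{i-1}\cdot\ker\gamma$.
\item[(II)] $\Gamma=0$ and $0\in F^\circ$. Then $x_i=0$ and $B_i=B_{i-1}$. The
preimage of $B\cdot y_i$ under $\mu$ is $B\times\{0\}$, so $B\cdot y_i$ is
closed in $E$.
\item[(III)] $\Gamma=0$ and $0\notin F^\circ$. Then $x_i=1$, and $F^\circ=k^*$
is a single orbit of $T_{i-1}$. So $B\cdot y_i=E\cap\Omega_i$. The stabilizer
of $y_i$ is $(T_{i-1}\cap\ker\chi_i)\,U_{i-1}$. As $\chi_i(T_{i-1})$ is
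infinite, $\chi_i$ is not a rational combination of the $\chi_j$ with
$j\in S$, $j<i$.
\end{itemize}
In each case $B\cdot y_i$ is a closed subset of $E\cap\Omega_i$, and (a), (b),
(c) hold for $i$.

\smallskip
\emph{Step 4: the size of the support.} For $i=d$ we find that $x\in\Omega$,
that the weights are independent, and that $B\cdot x$ is closed in $\Omega$.
Therefore
\[
H_xB=\{h\in H\mid h^{-1}\cdot x\in B\cdot x\}
\]
is closed in $H$, and $H_xB/B$ is complete. A maximal torus of $H_x$ has a
fixed point on this variety, so it is conjugate under $H_x$ to a subgroup of
$B\cap H_x=B_d$. With (b) and (c) we obtain
\[
\rk H_x=\rk B_d=\dim T_d=\rk H-|S|.
\]
Finally, a point $z\in\Omega$ with support $S'$ is fixed by the intersection of
the kernels in $T$ of the $\chi_j$, $j\in S'$. So
$\rk H_x=\rk H_z\ge\rk H-|S'|$, that is, $|S'|\ge|S|$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:ideals}]
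Apply Theorem~\ref{thm:general} to $H=G$, first with $Y=\liea g$ and
$W=\liea v$, then with $Y=G$ and $W=V$. The hypotheses hold by
Theorem~\ref{thm:rich} and Lemma~\ref{lemma:triangular}. This gives
Theorem~\ref{thm:ideals}.

For $\liea v=\liea n$, the set $\mathcal O\cap\liea n$ is the set of Richardson
elements. So we have parts (1) and (2) of Theorem~\ref{thm:main}, and with
\eqref{eq:bound} also part (3). Part (4) follows from (3) and
Lemma~\ref{lemma:nice}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
We use the notation of the proof of Theorem~\ref{thm:general} for $H=P$,
$Y=W=\liea n$ and $\mathcal O=\Omega$. We show by induction on $i$ that the
cases (I), (II), (III) of Recipe~\ref{recipe:explicit} are the cases with the
same names in Step 3. At the start of the $i$th step we then have
$X=(y,0,\dots,0)$ and $D=f_{i-1}\cdot D_M$. Here $f_{i-1}\in\Sym(\Lambda)$ is
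the product of the $\beta_j$, $j<i$, for which case (II) occurred.

In characteristic zero the Lie algebra of $U_{i-1}$ consists of the
$\xi\in\liea u$ with $[\xi,X]\in\sum_{j\ge i}\liea g_{\beta_j}$. The
differential of $\gamma$ sends $\xi$ to the coefficient of $X_{\beta_i}$ in
$[\xi,X]$. Hence $\Gamma=k$ exactly if the condition in (I) of the recipe
holds.

To separate (II) from (III), fix $z\in\Omega$ and put
\[
Z_i=\{pB\in P/B\mid \pi_i(p^{-1}\cdot z)\in B\cdot y_i\}.
\]
By (a) this is a nonempty closed subvariety. It is smooth of pure dimension,
because $p\mapsto\pi_i(p^{-1}\cdot z)$ is a smooth morphism $P\to k^i$ with
image $\Omega_i$. We include in the induction the claim that $Z_i$ has class
$f_i$ in the Chow ring. We have $Z_0=P/B$, and $Z_i=Z_{i-1}$ in cases (I) and
(III).

Suppose that $\Gamma=0$. Then $B_{i-1}$ acts on $F$ through $\beta_i$. So
$\sigma(b\cdot(y,t))=\beta_i(b)t$ is a well-defined function on $E$. Since
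$\mu$ is smooth and surjective, $\sigma$ is regular and its zero scheme is the
smooth divisor $B\cdot(y,0)$. Thus $p\mapsto\sigma(\pi_i(p^{-1}\cdot z))$ is a
section of $\mathcal L(\beta_i)$ on $Z_{i-1}$. Its zero scheme is a reduced
divisor, and its class in $P/B$ is $f_{i-1}\beta_i$. This divisor is $Z_i$ in
case (II) and is empty in case (III). A nonempty closed subvariety of a
projective variety has nonzero class. Hence case (II) occurs exactly if
$f_{i-1}\beta_i\notin I$. By Theorem~\ref{thm:chow} this means
$\partial_{\beta_i}D\ne0$.
\end{proof}

\begin{re}
Theorem~\ref{thm:general} applies to every representation of a connected group
with an open orbit. For example, let $H$ be a product of general linear groups
acting on the representations of a quiver with a given dimension vector. The
matrix entries have weights of the form $\varepsilon_a-\varepsilon_b$, and a
set of them is linearly independent exactly if the graph with these edges has
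no cycles. For algebraically closed fields we recover Ringel's theorem
\cite{rin} that exceptional representations are tree modules.
\end{re}

\section{More on the real Lie algebras}\label{section:real}

Let $\mathbf H$ be a connected linear algebraic group over $\RR$ and let $H$ be
an open subgroup of $\mathbf H(\RR)$. In this section we use the Euclidean
topology. Let $Q$ be the intersection of $H$ with a minimal parabolic
$\RR$-subgroup. Then $H/Q$ is compact and
\[
Q=(C\times A)\ltimes U,
\]
where $C$ is compact, $A$ is the identity component of the real points of a
maximal split torus, and $U$ is the group of real points of a unipotent group
(see \cite{bt}).

Let $W$ be a real rational representation of $\mathbf H$. Splitting a
composition series for $Q$ under $C\times A$ gives a $CA$-stable decomposition
$W=W_1\oplus\dots\oplus W_d$ with the following properties: $A$ acts on $W_i$
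by a character $\chi_i:A\to\RR_{>0}$, and
$(u-1)W_i\subset\sum_{j>i}W_j$ for all $u\in U$. We fix any decomposition with
these properties, and a $C$-invariant inner product on each $W_i$. The support
of $z\in W$ is the set of $i$ for which the component $z_i\in W_i$ is nonzero.

\begin{thm}\label{thm:general-real}
Every open $H$-orbit $\Omega\subset W$ contains a point $x$ with support $S$
such that the $\chi_i$, $i\in S$, are linearly independent and
$|S|=\rk_\RR H-\rk_\RR H_x$.
\end{thm}

\begin{proof}
Let $\pi_i$ be the projection of $W$ to
$W/\sum_{j>i}W_j=W_1\oplus\dots\oplus W_i$, and let $\Omega_i=\pi_i(\Omega)$.
We choose $x_1,x_2,\dots$ in turn, so that $y_i=(x_1,\dots,x_i)$ and its
stabilizers $Q_i,C_i,A_i,U_i$ in $Q,C,A,U$ satisfy:
\begin{itemize}
\item[(a)] $y_i\in\Omega_i$, and $Q\cdot y_i$ is closed in $\Omega_i$;
\item[(b)] $Q_i=C_iA_iU_i$;
\item[(c)] the $\chi_j$ with $j\le i$ and $x_j\neq0$ are linearly independent.
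\end{itemize}
Note that $A_i$ is the intersection of the kernels of the characters in (c).
In particular it is connected.

Suppose that $y=y_{i-1}$ has been chosen. Let $F=\{y\}\times W_i$, identified
with $W_i$, let $F^\circ=F\cap\Omega_i$ and let $E=(Q\cdot y)\times W_i$. By
(a) the orbit $Q\cdot y$ is locally compact, so the orbit map $Q\to Q\cdot y$
is open. As before, it follows that the action map $\mu:Q\times F\to E$ is open
and surjective.

The group $U_{i-1}$ is connected, being the group of real points of a
unipotent group. It acts on $F$ by translations $t\mapsto t+\gamma(u)$, so the
image $\Gamma$ of $\gamma$ is a linear subspace. The group $C_{i-1}A_{i-1}$
acts linearly on $F$ and preserves $\Gamma$ and $\Gamma^\perp$. The set
$F^\circ$ is nonempty, open and stable under translation by $\Gamma$.

If $0\in F^\circ$, put $x_i=0$. The preimage of $Q\cdot y_i$ under $\mu$ is
$Q\times\Gamma$, so $Q\cdot y_i$ is closed in $E$. The stabilizer of $y_i$ is
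$C_{i-1}A_{i-1}\ker\gamma$. So (a), (b) and (c) hold.

If $0\notin F^\circ$, then $F^\circ$ does not meet $\Gamma$, and so
$\Gamma^\perp\ne0$. Choose any $x_i\in F^\circ\cap\Gamma^\perp$. We claim that
$\chi_i$ is not trivial on $A_{i-1}$. Otherwise the distance from $\Gamma$ is a
$Q_{i-1}$-invariant function on $F$. As $\mu$ is open, it extends to a
continuous $Q$-invariant function $\phi$ on $E$. Fix $z\in\Omega$. By (a), the
set
\[
\{hQ\in H/Q\mid\pi_{i-1}(h^{-1}\cdot z)\in Q\cdot y\}
\]
is closed, hence compact. So the function $\phi(\pi_i(h^{-1}\cdot z))$ has a
maximum on it. Its values are the distances of the points of $F^\circ$ from
$\Gamma$. These have no maximum, since $F^\circ$ is open and $\Gamma\neq F$.
This proves the claim, and (c) follows.

Now $\chi_i(A_{i-1})=\RR_{>0}$. So
$Q_{i-1}\cdot x_i=\RR_{>0}\,C_{i-1}\cdot x_i+\Gamma$, and this set is closed in
$F\setminus\Gamma$. Using $\mu$ again, we see that $Q\cdot y_i$ is closed in
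the open subset $\mu(Q\times(F\setminus\Gamma))$ of $E$. That subset contains
$E\cap\Omega_i$, so (a) holds. An element $cau$ of $C_{i-1}A_{i-1}U_{i-1}$
sends $x_i$ to $\chi_i(a)\,c\cdot(x_i+\gamma(u))$. Comparing components in
$\Gamma$, and then lengths, shows that it fixes $x_i$ exactly if
$\gamma(u)=0$, $\chi_i(a)=1$ and $c\cdot x_i=x_i$. This gives (b).

Put $x=y_d$. It remains to compute $\rk_\RR H_x$. It is at least
$\dim A_d=\rk_\RR H-|S|$. By (a), $H_xQ/Q$ is a compact subset of $H/Q$. Let
$R$ be the identity component of the real points of a maximal split torus of
the stabilizer of $x$. By Chevalley's theorem, $H/Q$ embeds equivariantly in
the projective space of a real rational representation, on which $R$ is
diagonalizable. The limit of a point of $H_xQ/Q$ under a generic one-parameter
subgroup of $R$ is fixed by $R$, and by compactness it lies in $H_xQ/Q$. So
after conjugation by $H_x$ we have $R\subset Q_d$. In a faithful
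representation the elements of $R$ are diagonalizable with positive
eigenvalues, while the eigenvalues of elements of $CU$ have absolute value
one. Hence $R\cap CU=1$, and $R$ embeds in $A_d$ by (b). So
$\rk_\RR H_x=\dim A_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
The orbit $P\cdot X$ is open in $\liea n$. Apply
Theorem~\ref{thm:general-real} to $H=P$ and $W=\liea n$, where the $W_i$ are
the restricted root spaces ordered by height. We get $X'$ with independent
support of size $\rk_\RR P-\rk_\RR P_X$. Taking orthogonal complements for the
Killing form gives
\[
\liea g^X=[\liea g,X]^\perp\subset[\liea p,X]^\perp=\liea n^\perp=\liea p .
\]
So $\rk_\RR P_X=\rk_\RR G_X$, and clearly $\rk_\RR P=\rk_\RR G$. An element
that involves $s$ restricted root spaces is fixed by a subgroup of $A$ of
codimension at most $s$. This gives the minimality. The last assertion is
Lemma~\ref{lemma:nice}.
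\end{proof}

The following example shows that $\RR$ cannot be replaced by an arbitrary
field.

\begin{ex}\label{ex:Q}
Let $G$ be split of type $\mathrm G_2$ over $\QQ$, and let $M$ have the short
simple root. Then $\liea g_1$ is the space of binary cubic forms, and its root
spaces are spanned by the monomials. The group $M\cong\mathrm{GL}_2$ acts by
substitution, twisted by a power of the determinant. The forms with nonzero
discriminant are Richardson elements. Let $X=s^3-3st^2+t^3$, which is
irreducible with discriminant $81$. The component in $\liea g_1$ of any
element of $P(\QQ)\cdot X$ is again irreducible with square discriminant. An
irreducible form with at most two terms is $as^3+bt^3$, and its discriminant
$-27a^2b^2$ is not a square. So every element of $P(\QQ)\cdot X$ involves at
least three roots, and these are linearly dependent.
\end{ex}

\section{Root structure of $X_R$}\label{section:roots}

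In \cite{b1} special attention is paid to Richardson elements whose support is
a simple system of roots. The normal form decides for every parabolic
subalgebra whether the support can be a simple system of a Levi subalgebra. It
also shows the Bala--Carter label of the orbit; see \cite[Ch.~8]{cm} for these
labels. Let $L\supset T$ be the Levi subgroup with root system
$\Phi\cap\QQ S$, and let $\liea l$ be its Lie algebra.

\begin{prop}\label{prop:label}
Let $k$ have characteristic zero. Then $X_R$ is distinguished in $\liea l$.
The element $h\in\operatorname{Lie}(T)\cap[\liea l,\liea l]$ with $\beta(h)=2$
for all $\beta\in S$ is the neutral element of an $\liea{sl}_2$-triple through
$X_R$. Moreover, the following are equivalent:
\begin{enumerate}
\item $S$ is a simple system of $\liea l$;
\item the support of some Richardson element is a simple system of a Levi
subalgebra;
\item the Richardson elements are regular nilpotent in a Levi subalgebra.
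\end{enumerate}
\end{prop}

\begin{proof}
Let $R$ be the identity component of $\bigcap_{\beta\in S}\ker\beta$. By
Theorem~\ref{thm:main}, $R$ is a maximal torus of $G_{X_R}$. Its centralizer is
$L$, so $X_R$ is distinguished in $\liea l$.

Choose an $\liea{sl}_2$-triple through $X_R$ in $[\liea l,\liea l]$, with
neutral element $h'$. Then $h-h'$ lies in the centralizer $\liea c$ of $X_R$ in
$[\liea l,\liea l]$. Since $X_R$ is distinguished, the eigenvalues of $\ad h'$
on $\liea c$ are positive. Hence $h'+\liea c=\exp(\ad\liea c)\,h'$, and $h$ is
conjugate to $h'$ by an element that fixes $X_R$.

The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are clear. Assume (3). A
regular nilpotent element is distinguished, and the Levi subalgebras in which
$X_R$ is distinguished are conjugate under $G_{X_R}$. So $X_R$ is regular in
$\liea l$. As it lies in $\liea u\cap\liea l$, its support contains all simple
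roots of $\liea l$. Their number is $|S|$, which gives (1).
\end{proof}

\begin{ex}
Let $G$ be of type $\mathrm G_2$ in characteristic zero, with $\alpha_1$ short.
Take either of the two maximal parabolic subgroups and order the roots of
$\liea n$ by height. Recipe~\ref{recipe:explicit} runs through the cases (II),
(III), (I), (III), (I) and gives
\[
X_R=X_{\alpha_1+\alpha_2}+X_{3\alpha_1+\alpha_2}.
\]
Here $\alpha_1(h)=0$ and $\alpha_2(h)=2$, so the orbit is $\mathrm G_2(a_1)$.
The element lies in $\liea g_1$ if $\alpha_1$ is the root of $M$, but not if
$\alpha_2$ is. So exactly the first of the two parabolic subalgebras is nice.
\end{ex}

\begin{ex}\label{ex:sp}
Let $G=\mathrm{Sp}_{2n}$ and $M=\mathrm{GL}_n$. Then $\liea n=\liea g_1$ is the
space of symmetric $n\times n$ matrices, with the action
$g\cdot X=gXg^{t}$. The roots correspond to the entries on and above the
diagonal. The element constructed in \cite{b1} uses the $n$ long roots.

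If the characteristic is not two, the Richardson elements are the invertible
matrices, and $|S|=\lceil n/2\rceil$. Over $\RR$, the orbit of signature
$(a,b)$ needs $\max(a,b)$ roots. In characteristic two, the Richardson
elements are the invertible matrices with a nonzero diagonal entry. Then $s$
roots cover at most $2s-1$ rows, and $|S|=\lceil(n+1)/2\rceil$. So for even
$n$, no shortest Richardson element in characteristic zero reduces to a
Richardson element in characteristic two. In particular,
Theorem~\ref{thm:main} cannot be obtained by reducing the known minimal
representatives modulo a bad prime.
\end{ex}

\section{The other nilpotent orbits}\label{section:orbital}

We finish with the proof of Theorem~\ref{thm:orbital}. The decomposition of
$\mathcal O\cap\liea u$ used here is the one of \cite{dlp}.

\begin{proof}[Proof of Theorem~\ref{thm:orbital}]
(1) Let $\mathcal V$ be an irreducible component of $\mathcal O\cap\liea u$.
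Choose $e\in\mathcal O$ and $\lambda$ as in Theorem~\ref{thm:cochar}, with the
image of $\lambda$ in $T$. We have $G=\bigcup_wB\dot wP_\lambda$, where $w$ runs
through the Weyl group. Hence $\mathcal O\cap\liea u$ is the union of the
finitely many sets
\[
Y_w=B\cdot(\liea u\cap\dot wP_\lambda\cdot e).
\]
The set $\liea u\cap\dot wP_\lambda\cdot e$ is open in the vector space
$\liea u\cap\dot w\cdot\sum_{j\ge2}\liea g(j)$. So each $Y_w$ is empty or
irreducible, and $\mathcal V$ is the closure in $\mathcal O\cap\liea u$ of a
nonempty $Y_w$. Replacing $e$ and $\lambda$ by their conjugates under $\dot w$,
we may assume that
\[
\emptyset\ne\liea u\cap P_\lambda\cdot e\subset\mathcal V .
\]

Let $H$ be the centralizer of $\lambda$. It is connected, and $B\cap H$ is a
Borel subgroup of it. The projection of $P_\lambda\cdot e$ to $\liea g(2)$ is
$H\cdot e$. So $H\cdot e$ is open in $\liea g(2)$. Since $\liea u$ is graded,
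$H\cdot e$ meets the subspace $W=\liea u\cap\liea g(2)$. The group $B\cap H$
acts triangularly on $W$ in the basis of root vectors ordered by height.
Theorem~\ref{thm:general} gives an element
\[
X=\sum_{\beta\in S}X_\beta\ \in\ H\cdot e\cap W\ \subset\ \mathcal V
\]
with $S$ linearly independent and $|S|=\rk H-\rk H_e$. We have $\rk H=\rk G$.
The projection $P_\lambda\to H$ maps $G_e\subset P_\lambda$ onto $H_e$ with
unipotent kernel, so $\rk H_e=\rk G_e=\rk G_X$.

(2) Let $e$ be a nonzero nilpotent element, and let $(e,h,f)$ be an
$\liea{sl}_2$-triple in $\liea g$. After conjugation we have $h\in\liea a$. Let
$\liea g(j)$ be the eigenspaces of $\ad h$ and let $H$ be the centralizer of
$h$ in $G$. Since $[\liea g(0),e]=\liea g(2)$, the orbit $H\cdot e$ is open in
$\liea g(2)$. Theorem~\ref{thm:general-real}, applied to the decomposition of
$\liea g(2)$ into restricted root spaces, gives $X\in H\cdot e$ with
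independent support of size $\rk_\RR H-\rk_\RR H_e$. Here
$\rk_\RR H=\rk_\RR G$. The centralizer $\liea g^e$ is the sum of
$\liea g^e\cap\liea g(0)$ and an ideal contained in $\sum_{j>0}\liea g(j)$. So
$\rk_\RR H_e=\rk_\RR G_e=\rk_\RR G_X$.
\end{proof}

\end{document}
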